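\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\bCP}{\overline{\mathbb{CP}}^2}
\newcommand{\La}{\Lambda}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Aut}{Aut}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}

\title[Chain maps and $\CP$-stable classification]{Chain maps and the classification of four-manifolds up to complex projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{4-manifolds, $\CP$-stable diffeomorphism, 2-type, free product}

\begin{document}

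\begin{abstract}
A theorem of Kasprowski, Powell and Teichner states that, for three classes of fundamental groups, the stable $2$-type classifies closed $4$-manifolds up to connected sum with complex projective planes. For two of the classes, one-ended groups and certain finite groups, we deduce this from Kreck's theorem by extending a chain map over the $4$-cells. For the third, torsion-free groups, the statement is false, and the same chain map gives the correct classification.
\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the $\CP$-stable classification of $4$-manifolds by their $2$-types, due to Kasprowski, Powell and Teichner \cite[Theorem~A]{KPT}, and we correct one of its three cases.

Our $4$-manifolds are closed, connected and smooth. Two of them are \emph{$\CP$-stably diffeomorphic} if they become diffeomorphic after adding copies of $\CP$ and $\bCP$ to each, in any numbers. The \emph{$1$-type} of $M$ is its fundamental group $\pi$ with its orientation character $w\colon\pi\to\{\pm1\}$. The \emph{$2$-type} also records the module $\pi_2(M)$ over $\La:=\Z\pi$ and the $k$-invariant in $H^3(\pi;\pi_2(M))$. Manifolds that are $\CP$-stably diffeomorphic have stably isomorphic $2$-types (Section~\ref{sec:definitions}). We say that \emph{the $2$-type suffices for $(\pi,w)$} if the converse holds for all $4$-manifolds with $1$-type $(\pi,w)$.

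According to \cite[Theorem~A]{KPT}, the $2$-type suffices when $\pi$ is (i)~torsion-free, (ii)~one-ended, or (iii)~finite with $H_4(\pi;\Z^w)$ annihilated by $4$ or $6$. \emph{Assertion~\textup{(i)} is false}, as Proposition~\ref{prop:example} shows, so the theorem cannot be proved as stated. We prove (ii) and (iii) in full, and replace (i) by a necessary and sufficient condition.

By the theorems of Grushko and Stallings \cite{Stallings}, a finitely presented torsion-free group is a free product of finitely presented one-ended groups $G_1,\dots,G_n$ and a free group $F_r$, with $n,r\geq0$. Thus
\begin{equation}\label{eq:splitting}
\pi=G_1*\dots*G_n*F_r,\qquad H_4(\pi;\Z^w)=\bigoplus_{i=1}^n H_4(G_i;\Z^w).
\end{equation}
Write $\Aut(\pi,w)$ for the group of automorphisms of $\pi$ that preserve $w$.

\begin{theoremalph}\label{thm:A}
Let $\pi$ be a finitely presented group with a character $w\colon\pi\to\{\pm1\}$.
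\begin{enumerate}[(i)]
\item Let $\pi$ be torsion-free and split as in \eqref{eq:splitting}. The $2$-type suffices for $(\pi,w)$ if and only if, for every $(x_1,\dots,x_n)\in H_4(\pi;\Z^w)$, all the classes $(\pm x_1,\dots,\pm x_n)$ lie in one orbit of $\pm\Aut(\pi,w)$.
\item If $\pi$ has one end, then the $2$-type suffices for $(\pi,w)$.
\item If $\pi$ is finite and $4$ or $6$ annihilates $H_4(\pi;\Z^w)$, then the $2$-type suffices for $(\pi,w)$.
\end{enumerate}
\end{theoremalph}

The condition in (i) holds, for instance, if $2H_4(G_i;\Z^w)\neq0$ for at most one $i$.

\subsection{Markings and stability}\label{sec:definitions}

A \emph{complex over $\pi$} is a based, connected CW complex $X$ with an identification $\pi_1(X)=\pi$. We write $c\colon X\to B\pi$ for its classifying map and $C_*(X)$ for the cellular chain complex of its universal cover $\wt X$. This is a complex of free $\La$-modules, and $H_*(X;\Z^w)=H_*(\Z^w\otimes_\La C_*(X))$. A map, or an isomorphism of $2$-types, is \emph{over $\pi$} if it induces the identity on $\pi$.

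To \emph{stabilise} a $2$-type $(\pi,w,\pi_2,k)$ is to replace it by $(\pi,w,\pi_2\oplus\La,(k,0))$. Two $2$-types are \emph{stably isomorphic} if they become isomorphic after finitely many stabilisations of each. Attaching cells of dimension at least four does not change the $2$-type. Hence $M\#\CP$ and $M\#\bCP$ have the $2$-type of $M\vee\CP$, and so of $M\vee S^2$. In other words, either connected sum stabilises the $2$-type of $M$.

A \emph{marking} of a $4$-manifold $M$ with $1$-type $(\pi,w)$ is an identification $\pi_1(M)=\pi$ under which the orientation character is $w$, together with a generator $[M]$ of $H_4(M;\Z^w)\cong\Z$. Put
\[
\mu(M):=c_*[M]\in H_4(\pi;\Z^w).
\]
As the marking varies, $\mu(M)$ runs through one orbit of $\pm\Aut(\pi,w)$. Our starting point is the same as that of \cite{KPT}.

\begin{theorem}[Kreck \cite{Kreck}]\label{thm:Kreck}
Fix $(\pi,w)$, with $\pi$ finitely presented.
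\begin{enumerate}[(a)]
\item Every class in $H_4(\pi;\Z^w)$ is $\mu(M)$ for some marked $4$-manifold $M$.
\item Marked $4$-manifolds $M$ and $N$ are $\CP$-stably diffeomorphic over $\pi$ if and only if $\mu(M)=\pm\mu(N)$.
\end{enumerate}
\end{theorem}

Thus the $\CP$-stable diffeomorphism classes with $1$-type $(\pi,w)$ correspond to the orbits of $\pm\Aut(\pi,w)$ on $H_4(\pi;\Z^w)$.

\subsection{What does the \texorpdfstring{$2$}{2}-type detect for torsion-free groups?}

Write $\mu_i(M)$ for the component of $\mu(M)$ in the summand $H_4(G_i;\Z^w)$ of \eqref{eq:splitting}.

\begin{theoremalph}\label{thm:B}
Let $\pi$ be torsion-free and split as in \eqref{eq:splitting}. Marked $4$-manifolds $M$ and $N$ with $1$-type $(\pi,w)$ have stably isomorphic $2$-types over $\pi$ if and only if $\mu_i(M)=\pm\mu_i(N)$ for each $i$, where the sign may depend on $i$.
\end{theoremalph}

These independent signs are what the induction on free factors in \cite[Section~7]{KPT} misses. The one-ended case recovers each component only up to sign, whereas Theorem~\ref{thm:Kreck} allows a single overall sign. The difference shows up in the pair $Z\#Z$ and $Z\#\overline Z$, where $Z$ is aspherical with nonzero signature.

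\subsection{Chain maps and the proof of Theorem~\ref{thm:A}}

An isomorphism between the $2$-types of $M$ and $N$ gives a map from the $3$-skeleton of $M$ to $N$. This map need not extend over $M$. But if $\pi$ is finite or has one end, then $H_3(\wt N)=0$, so it does extend \emph{as a chain map}. The chain map has a degree $d$, and $\mu(M)=d\,\mu(N)$. If $\pi$ has one end, it is a chain equivalence, so $d=\pm1$. For a free product we replace a connected sum by the wedge of its summands, and apply the same argument to the covering space belonging to each factor.

\subsection{Additional remarks}

\subsubsection*{The original proof}
In \cite[Section~4]{KPT}, a spectral sequence argument gives case (iii), and also case (ii) when $H_4(\pi;\Z^w)$ is torsion-free. The general case of (ii) occupies \cite[Sections~5--7]{KPT}. There $\mu(M)$ is identified with an extension class involving $\pi_2(M)$, a chain complex representing the $2$-type is shown to determine this class up to stable automorphisms of a certain module, and the action of these automorphisms is computed. We know of no other proof in the literature. Lemma~\ref{lem:chain} replaces all of these steps. It does not recover the description of $\mu(M)$ as an extension class, which holds for every group.

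\subsubsection*{Related arguments and examples}
Hambleton and Kreck \cite[Lemma~1.3]{HK} study the extension of a map from the $3$-skeleton at the level of spaces, where there is an obstruction with coefficients in $\pi_3$. Hillman \cite[Lemma~2]{Hillman-minimal} uses $H_4(\wt M)=0$ to show that the third Postnikov stage determines the homotopy type when $\pi$ is infinite. Lemma~\ref{lem:chain} is a chain-level analogue of these arguments. The underlying principle, that a complex of projectives with two homology modules is determined by them and one $k$-invariant, is classical \cite{Dold}. The use of bordism to split $4$-manifolds stably along free products appears in the work of Kreck, L\"uck and Teichner \cite{KLT}, and in \cite[Section~7]{KPT}.

Pairs of the form $Z\#Z$ and $Z\#\overline Z$ are not new either. Hillman \cite[Section~5]{Hillman-projective} uses such a pair, with $Z$ a $\mathbb{S}ol^4_1$-manifold, to show that the quadratic $2$-type need not determine the homotopy type. He does not discuss $\CP$-stable diffeomorphism there. We take $Z$ with nonzero signature because this makes the two sums easy to distinguish $\CP$-stably.

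\subsubsection*{Organisation of the paper}
Section~\ref{sec:Kreck} recalls the proof of Kreck's theorem, and can be skipped by readers who know it. Section~\ref{sec:chain} constructs the chain map, Section~\ref{sec:proofs} proves Theorems~\ref{thm:A} and~\ref{thm:B}, and Section~\ref{sec:example} gives the counterexample.

\section{Kreck's \texorpdfstring{$\CP$}{CP2}-stable classification}\label{sec:Kreck}

Theorem~\ref{thm:Kreck} is a consequence of modified surgery; see \cite[Theorem~C]{Kreck}. For completeness we recall the direct argument, following \cite[Section~2]{KPT}.

\begin{proof}[Proof of Theorem~\ref{thm:Kreck}]
The classifying map of $M\#\CP$ or $M\#\bCP$ factors through the degree one collapse onto $M$. So stabilisation preserves $\mu$, which gives the `only if' part of (b).

Let $\Omega_4(\pi,w)$ be the bordism group of closed, possibly disconnected $4$-manifolds with a map $c$ to $B\pi$ and an isomorphism of the orientation system with $c^*\Z^w$. The groups $\Omega_q^{SO}$ for $q=0,\dots,4$ are $\Z,0,0,0,\Z$, the last generated by $\CP$. The Atiyah--Hirzebruch spectral sequence therefore gives an exact sequence
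\[
\Z\xrightarrow{\,1\mapsto[\CP]\,}\Omega_4(\pi,w)\xrightarrow{\ \mu\ }H_4(\pi;\Z^w)\longrightarrow0.
\]
Since $\pi$ is finitely presented, surgeries on $0$- and $1$-spheres make any such manifold, or any bordism, connected with $c_*$ an isomorphism on $\pi_1$. The circles involved lie in $\ker c_*$, so they preserve orientation and have trivial normal bundles. This proves~(a).

Now suppose that $\mu(M)=\pm\mu(N)$. After changing the sign of $[N]$ if necessary, and adding copies of $\CP$ or $\bCP$ to $M$, we obtain a bordism $W$ from $M$ to $N$ with $\pi_1(M)=\pi_1(W)=\pi_1(N)=\pi$. By handle trading, $W$ has a decomposition with only $2$- and $3$-handles. The attaching circles of the $2$-handles are null-homotopic in $W$, hence in $M$, and so they are isotopic to standard circles in disjoint balls. The middle level is thus the connected sum of $M$ with $S^2$-bundles over $S^2$. Turning $W$ upside down gives the same description in terms of $N$. Both identifications are over $\pi$. Finally, the connected sum of either bundle with $\CP$ is $\CP\#\CP\#\bCP$.
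\end{proof}

\section{Extending a chain map}\label{sec:chain}

The second Postnikov stage $P_2(X)$ is obtained from $X$ by attaching cells of dimension at least four to kill $\pi_q$ for all $q\geq3$. We use the classical fact that an isomorphism between the $2$-types of $X$ and $Y$ is induced by a based homotopy equivalence $P_2(X)\to P_2(Y)$ \cite{MW}. In the next lemma $(\pi,w)$ is arbitrary, and the complexes need not be finite.

\begin{lemma}\label{lem:chain}
Let $X$ and $Y$ be complexes over $\pi$, of dimension at most four, whose $2$-types are isomorphic over $\pi$. If $H_3(\wt X)=H_3(\wt Y)=0$, then there is a homomorphism
\[
\theta\colon H_4(X;\Z^w)\longrightarrow H_4(Y;\Z^w)\qquad\text{with}\qquad c_*\circ\theta=c_*.
\]
If also $H_4(\wt X)=H_4(\wt Y)=0$, then $\theta$ can be chosen to be an isomorphism.
\end{lemma}

\begin{proof}
A cellular homotopy equivalence $P_2(X)\to P_2(Y)$ over $\pi$ restricts to a map of $3$-skeleta $X^{(3)}\to Y^{(3)}$ that is an isomorphism on $\pi_2$. Its lift to the universal covers gives $\La$-homomorphisms $f_q\colon C_q(X)\to C_q(Y)$ for $q\leq3$, which commute with the boundary maps and the augmentations.

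For each element $e$ of a $\La$-basis of $C_4(X)$ we have $\partial f_3(\partial e)=f_2(\partial\partial e)=0$. Since $H_3(\wt Y)=0$, we can choose $f_4(e)\in C_4(Y)$ with $\partial f_4(e)=f_3(\partial e)$. This defines a chain map $f\colon C_*(X)\to C_*(Y)$. Let $\theta$ be the map it induces on $H_4(-;\Z^w)$.

The complex $C_*(X)$ is free and $C_*(B\pi)$ is a resolution of $\Z$. So any two augmentation-preserving chain maps $C_*(X)\to C_*(B\pi)$ are chain homotopic \cite[I.7.4]{Brown}. Hence $c_*\circ\theta=c_*$.

If also $H_4(\wt X)=H_4(\wt Y)=0$, then $C_*(X)$ and $C_*(Y)$ have homology only in degrees $0$ and $2$. On $H_0=\Z$ and on $H_2=\pi_2$ the map $f$ is an isomorphism. A homology isomorphism between non-negative free complexes is a chain homotopy equivalence \cite[I.8.4]{Brown}, so $\theta$ is an isomorphism.
\end{proof}

\begin{lemma}\label{lem:vanish}
Let $M$ be a $4$-manifold with fundamental group $\pi$. If $\pi$ is finite, then $H_3(\wt M)=0$. If $\pi$ has one end, then $H_3(\wt M)=H_4(\wt M)=0$.
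\end{lemma}

\begin{proof}
By Poincar\'e duality, $H_3(\wt M)\cong H^1_c(\wt M)\cong H^1(\pi;\La)$. This group vanishes when $\pi$ is finite or has one end \cite[Chapter~13]{Geoghegan}. In the second case $\wt M$ is noncompact, so $H_4(\wt M)=0$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:proofs}

If $M$ and $N$ have stably isomorphic $2$-types, we can mark them so that the stable isomorphism is over $\pi$. To do so, mark $M$ and transport the identification $\pi_1(M)=\pi$ to $N$.

\begin{proof}[Proof of Theorem~\ref{thm:A}\,(ii) and (iii)]
Let $M$ and $N$ have stably isomorphic $2$-types over $\pi$. After adding copies of $\CP$, their $2$-types are isomorphic over $\pi$. By Theorem~\ref{thm:Kreck} it is enough to show that $\mu(M)=\pm\mu(N)$. Lemmas~\ref{lem:chain} and~\ref{lem:vanish} give an integer $d$ with $\theta[M]=d[N]$, and so
\[
\mu(M)=d\,\mu(N).
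\]
In case (ii), $\theta$ is an isomorphism, so $d=\pm1$. In case (iii), exchanging $M$ and $N$ shows that $\mu(M)$ and $\mu(N)$ generate the same cyclic group. Its order is $1$, $2$, $3$, $4$ or $6$, and the only units modulo these numbers are $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We first replace $M$ by a wedge. By Theorem~\ref{thm:Kreck}\,(a) there are marked $4$-manifolds $M_i$ with $1$-type $(G_i,w|_{G_i})$ and $\mu(M_i)=\mu_i(M)$. For $1\le j\le r$ let $E_j$ be the linear $S^3$-bundle over $S^1$ that is orientable exactly when $w$ is trivial on the $j$th generator of $F_r$. Put
\[
M':=M_1\#\cdots\#M_n\#E_1\#\cdots\#E_r,\qquad
X:=M_1\vee\dots\vee M_n\vee\bigvee_{j=1}^r S^1,
\]
where the sum is formed using the local orientations at the base points given by the classes $[M_i]$. Let $p\colon M'\to X$ collapse the necks of the connected sum and project each $E_j$ to its circle. Up to homotopy, $p$ cones off $3$-spheres and fills in each $E_j$ with a $D^4$-bundle, so it attaches cells of dimension at least four. Thus $p$ identifies the $2$-types of $M'$ and $X$. Moreover $p_*[M']=\sum_i[M_i]$, so $\mu(M')=\mu(M)$. By Theorem~\ref{thm:Kreck}\,(b), the $2$-types of $M$ and $X$ are stably isomorphic over $\pi$. In the same way we obtain $N_i$, $N'$ and a wedge $Y$ from $N$.

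Suppose that $\mu_i(N)=\pm\mu_i(M)$ for each $i$. Then we may take $N_i=M_i$, with $[N_i]=\pm[M_i]$. This gives $Y=X$, so the $2$-types of $M$ and $N$ are stably isomorphic over $\pi$.

Conversely, suppose that these $2$-types are stably isomorphic over $\pi$. We may assume that $n\geq1$. Adding $\CP$ to $M_1$ preserves $\mu(M_1)$ and stabilises the $2$-type of $M'$, which is that of $X$. So after stabilising $M_1$ and $N_1$, the $2$-types of $X$ and $Y$ are isomorphic over $\pi$. Fix $i$. A homotopy equivalence $P_2(X)\to P_2(Y)$ over $\pi$ lifts to covering spaces, so
\[
X_i:=\wt X/G_i\qquad\text{and}\qquad Y_i:=\wt Y/G_i
\]
have isomorphic $2$-types over $G_i$.

In any covering space of $X$, the components of the preimages of the $M_j$ meet only in vertices, and they contain all cells of dimension at least two. In degrees $3$ and $4$, the homology of the covering space is therefore the direct sum of the homology groups of these components. In $\wt X$ they are copies of the $\wt M_j$, so $H_3(\wt X)=H_4(\wt X)=0$ by Lemma~\ref{lem:vanish}. In $X_i$ the components over $M_j$ correspond to the double cosets $G_igG_j$, and have fundamental groups $G_i\cap gG_jg^{-1}$. By the normal form in a free product, this group is trivial unless $j=i$ and $g\in G_i$. So one component is $M_i$ and all the others are copies of the $\wt M_j$. Hence $H_4(X_i;\Z^w)$ is infinite cyclic, generated by $[M_i]$.

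The corresponding statements hold for $Y$. Lemma~\ref{lem:chain}, applied to $X_i$ and $Y_i$ over $G_i$, now gives $\theta[M_i]=\pm[N_i]$. Applying $c_*$ yields $\mu_i(M)=\pm\mu_i(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\,(i)]
Suppose that the orbit condition holds, and let $M$ and $N$ have stably isomorphic $2$-types over $\pi$. By Theorem~\ref{thm:B}, the classes $\mu(M)$ and $\mu(N)$ differ only in the signs of their components. So they lie in one orbit, and $M$ and $N$ are $\CP$-stably diffeomorphic by Theorem~\ref{thm:Kreck}.

If the condition fails, choose two classes in different orbits that differ only in the signs of their components, and realise them by marked $4$-manifolds. These have stably isomorphic $2$-types by Theorem~\ref{thm:B}, and are not $\CP$-stably diffeomorphic by Theorem~\ref{thm:Kreck}.
\end{proof}

\section{The \texorpdfstring{$2$}{2}-type does not suffice for all torsion-free groups}\label{sec:example}

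This section uses none of the preceding theorems. Let $Z$ be an oriented aspherical $4$-manifold with signature $\sigma(Z)\neq0$. For example, Kodaira \cite{Kodaira} constructed surface bundles over surfaces, with base and fibre of genus at least two, whose signature is nonzero.

\begin{proposition}\label{prop:example}
The manifolds $M_+:=Z\#Z$ and $M_-:=Z\#\overline Z$ have torsion-free fundamental group and isomorphic $2$-types, but they are not $\CP$-stably diffeomorphic.
\end{proposition}

\begin{proof}
Attaching a $4$-cell along the neck of either sum gives $Z\vee Z$, up to homotopy. This is a finite-dimensional model for $B\pi$, where $\pi=\pi_1(Z)*\pi_1(Z)$. So $\pi$ is torsion-free, and both manifolds have fundamental group $\pi$, trivial orientation character, $\pi_2=0$ and $k=0$.

For an orientable $4$-manifold $M$, restrict the intersection form to the subspace
\[
c^*H^2(\pi_1(M);\R)\subseteq H^2(M;\R),
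\]
and let $s(M)$ be the absolute value of the signature of this restriction. It is a diffeomorphism invariant, independent of the orientation. It is unchanged by adding $\CP$ or $\bCP$, because the classifying map of the sum factors through the degree one collapse onto $M$.

For $M_\pm$, the classifying map is the collapse onto $Z\vee Z$, which is an isomorphism on $H^2$. Hence $s(M_\pm)=|\sigma(M_\pm)|$. This gives $s(M_+)=2|\sigma(Z)|\neq0$ and $s(M_-)=0$.
\end{proof}

\end{document}
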